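\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[ruled]{algorithm}
\usepackage{algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ey}{\epsilon_y}
\newcommand{\ex}{\epsilon_x}
\newcommand{\mc}[1]{\mathcal{#1}}
\DeclareMathOperator{\dist}{dist}

\title{The algorithmic limit of the fit error in sparse linear regression\\ as a variable selection problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The smallest fit error that stable algorithms can reach in $\ell_0$-constrained least squares is evaluated rigorously for a Gaussian design with $N$ variables, $\alpha N$ noisy observations and $\rho N$ selected variables. Stable algorithms include polynomials of degree $o(N)$ and Lipschitz iterative methods. With $\delta=\alpha-\rho$, the logarithm of the inverse of this error is
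\[
\log^2(1/\delta)-\log^2(1/\alpha)
\]
up to a remainder of order $\log(e\alpha/\delta)\log(3+\log(1/\delta))$. The leading term is therefore exact both near the interpolation point and for highly overcomplete designs. A stagewise forward selection attains it at cost $O(N^3)$. The matching impossibility result rests on an overlap gap around a subspace of bounded dimension. The entropy curve is also evaluated near the interpolation point, and it places the ground state far lower, at $\exp\{-(2+o(1))H_2(\rho)/\delta\}$, where $H_2$ is the binary entropy. Finally, simulated annealing with any schedule of subexponential length is shown to fall out of equilibrium before its error drops below a fixed power of $\delta$. The large-$\rho$ region of the noisy problem, which the replica analysis of Obuchi, Nakanishi-Ohno, Okada and Kabashima classifies as easy for local search, thus contains a hard phase.
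\end{abstract}

\section{Introduction}
Variable selection asks for a small set of columns of a design matrix that explains given data well. It underlies compressed sensing, sparse approximation and best subset regression. Since the number of candidate sets is exponentially large, the best fit that exists and the best fit that can be found may be very different.

To be concrete, let the data $y\in\R^M$ be generated from a design matrix $A\in\R^{M\times N}$, a signal $x_0\in\R^N$ and a noise $\xi\in\R^M$ as $y=Ax_0+\xi$. The problem is
\begin{equation}\label{eq:l0}
\min_x\|y-Ax\|^2\quad\text{subject to}\quad\|x\|_0\le K,
\end{equation}
where $\|x\|_0$ is the number of nonzero components. It is NP-hard in the worst case~\cite{Nat}, and we are concerned with the typical case of a Gaussian $A$ with $M=\alpha N$ and $K=\rho N$.

Obuchi, Nakanishi-Ohno, Okada and Kabashima~\cite{ONOK} treated the supports of size $K$ as a statistical mechanical ensemble and computed its entropy by the replica method. They inferred an algorithmic limit from the phase diagram: where no transition is detected between high temperature and the ground state, local search such as simulated annealing (SA) should find the ground state. For noisy data they found such a region at large $\rho$, even when the noise is strong.

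That inference is not rigorous, and it gives no bound on what other algorithms can do. The present paper supplies a rigorous algorithmic limit, with an algorithm on one side and an impossibility theorem on the other. The two bounds hold for all $0<\rho<\alpha<1$. They agree at leading order whenever $\delta=\alpha-\rho$ tends to zero with $\rho/\alpha$ bounded away from $0$ and $\alpha$ bounded away from $1$. For fixed $\alpha$ and small $\delta$, our results separate three scales of the fit error:
\begin{center}
\begin{tabular}{ll}
SA, as long as it stays near equilibrium & at least $\delta^{O(1)}$,\\
the best stable algorithm & $\exp\{-(1+o(1))\log^2(1/\delta)\}$,\\
the ground state & $\exp\{-(2+o(1))H_2(\rho)/\delta\}$.
\end{tabular}
\end{center}
In particular, the easy region proposed in~\cite{ONOK} for noisy data cannot extend to $\rho$ close to $\alpha$.

Section~\ref{sec:problem} fixes the setting, outlines the argument and reviews related work. Section~\ref{sec:results} presents the algorithmic limit and the entropy curve, section~\ref{sec:SA} treats SA, and section~\ref{sec:conclusion} concludes. The proofs are given in the appendices.

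\section{Problem and Formulation}\label{sec:problem}
\subsection{Problem setting and notation}
The entries of $A$ are i.i.d.\ from $\mc N(0,1/N)$, and its columns are denoted by $a_j$. The entries of $\xi$ are i.i.d.\ from $\mc N(0,\sigma^2)$, independently of $A$. The signal is any deterministic vector with
\[
\|x_0\|^2\le 2N,\qquad \max_i|x_{0i}|\le\log N .
\]
It need not be sparse, and it may be zero. The Gauss--Bernoulli signal of unit power used in~\cite{ONOK} meets these conditions with probability tending to one.

We fix $0<\rho<\alpha<1$ and put
\[
\delta=\alpha-\rho,\qquad d=M-K=\delta N .
\]
``With high probability'' (w.h.p.) refers to $N\to\infty$ with all other parameters fixed. Quantities such as $\alpha N$ are written as if they were integers, since rounding changes the exponents below by $o(N)$ only.

The output and input mean squared errors are
\[
\ey(x)=\frac{\|y-Ax\|^2}{2M},\qquad \ex(x)=\frac{\|x-x_0\|^2}{2N}.
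\]
A support is a set $S\subset\{1,\dots,N\}$ of size $K$, and $\ey(S)$ is the minimum of $\ey(x)$ over vectors vanishing outside $S$. The ground-state error is $\epsilon_{\min}=\min_S\ey(S)$.

\subsection{Stable algorithms}
An algorithm is a measurable map from $(A,y)$ and an independent random seed to a vector $\hat x\in\R^N$. For the impossibility result it may even depend on $x_0$. Given $\tau>0$, a perturbed instance is defined by
\begin{equation}\label{eq:OU}
(A',\xi')=e^{-\tau}(A,\xi)+\sqrt{1-e^{-2\tau}}\,(A'',\xi''),\qquad y'=A'x_0+\xi',
\end{equation}
where $(A'',\xi'')$ is an independent copy of $(A,\xi)$. Let $\hat x'$ be the output on $(A',y')$ with the same seed. We call the algorithm \emph{stable} if
\[
\|\hat x-\hat x'\|/\sqrt N\to0\quad\text{in probability, for some }\tau=\tau_N\le1\text{ with }N\tau_N\to\infty .
\]
The perturbation may be barely larger than $1/N$, so the requirement is weak. Two large families satisfy it.
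\begin{description}
\item[Low-degree polynomials] Let $\hat x$ be a polynomial of degree $k=o(N)$ in $(A,y)$ with $\E\|\hat x\|^2=O(N)$. The Hermite expansion gives $\E\|\hat x-\hat x'\|^2\le2k\tau\,\E\|\hat x\|^2$, and $\tau=(kN)^{-1/2}$ works.
\item[Lipschitz algorithms] Suppose that $\|\hat x-\hat x'\|\le C_N(\sqrt N\|A-A'\|_{\rm op}+\|y-y'\|)$ w.h.p., with $1\le C_N=o(\sqrt N)$. Then $\tau=1/(C_N\sqrt N)$ works. This covers any fixed number of iterations of proximal gradient descent, or of approximate message passing with Lipschitz nonlinearities.
\end{description}
The output of a polynomial is not exactly sparse. We therefore let $[\hat x]_K$ keep the $K$ components of $\hat x$ of largest modulus, and measure performance by
\[
\mc E(\hat x)=\ey([\hat x]_K)+\|\hat x-[\hat x]_K\|^2/M .
\]
For a $K$-sparse output this is just $\ey(\hat x)$. The \emph{algorithmic limit} $\epsilon_{\rm alg}$ is the infimum of those $\epsilon$ for which some stable algorithm achieves $\mc E\le\epsilon$ w.h.p.

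\subsection{Outline of analysis}
The form of the answer can be guessed from forward selection. When the residual is confined to $mN$ dimensions, the most useful columns have squared standardised correlation about $2\log(1/m)$ with it. Adding one of them lowers $\log\ey$ by about $2\log(1/m)/(mN)$. As $m$ decreases from $\alpha$ to $\delta$, the total gain is
\begin{equation}\label{eq:Phi}
\Phi(\alpha,\rho)=\int_\delta^\alpha\frac{2\log(1/m)}{m}\,dm=\log^2\frac1\delta-\log^2\frac1\alpha .
\end{equation}

The main task is to prove that no stable algorithm does better. We classify sparse vectors by the magnitudes of their coefficients. Let $m(u)$ be $\alpha$ minus the density of coefficients of modulus larger than $u$. Suppose that we try to move a good solution by an amount $D$ per selected coefficient while keeping its fit. Coefficients much larger than $D$ cannot leave the support cheaply. The entropy available for the move is therefore about $(m(D)-\delta)\log(1/m(D))$ per variable. The probabilistic cost of keeping the fit turns out to be $\int^D m(u)\,du/u$. A differential inequality shows that a vector whose fit is better than \eqref{eq:Phi} allows has a scale $D$ at which the cost exceeds the entropy.

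At that scale the solutions are trapped. There is a subspace of bounded dimension such that no solution of the same class lies at distance between $D\sqrt M$ and $2D\sqrt M$ from it, even when the instance is varied. The output of a stable algorithm moves in small steps as the instance is resampled, so it cannot cross this gap. On the other hand, nearly independent instances cannot all be fitted from one such neighbourhood.

\subsection{Related work}
The entropy of supports was studied by the replica method in~\cite{NOOK} for $x_0=0$ and in~\cite{ONOK} in general. The former paper also observed numerically that orthogonal matching pursuit falls short of exhaustive search, and suggested looking for better greedy methods. Rigorous counting bounds on sparse approximation were given by Ak\c{c}akaya and Tarokh~\cite{AT}. Mulayoff and Michaeli~\cite{MM} matched such bounds, up to polynomial factors, with specially structured dictionaries. These rigorous results concern existence and not computation. The same is true of the recent variational formula for the free energy of the Ising perceptron~\cite{OAI}.

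Barriers to local search in sparse regression were proved by Gamarnik and Zadik~\cite{GZ} and by Chen, Sheehan and Zadik~\cite{CSZ}. They deal with the recovery of a signal of sublinear sparsity, and not with the fit error in the proportional regime.

Our impossibility proof belongs to the overlap gap method of Gamarnik and Sudan~\cite{GS}, in the ensemble form of~\cite{CGPR}. Picking solutions one after another along a path of instances is an idea from~\cite{Wein,BH}. The correlation inequality for a reversible chain of instances, which lets us reach degree $o(N)$, is due to Huang and Sellke~\cite{HS}. Exact thresholds for Lipschitz algorithms are known for spin glasses~\cite{HSlip}, for spherical and Ising perceptron problems~\cite{HSS} and for random polynomial equations~\cite{MS}. To our knowledge none of them covers the $\ell_0$ constraint with real coefficients. The new ingredients here are the classification by coefficient magnitudes and the gap around a subspace, which together give a sharp constant without a branching tree of instances.

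Our algorithm is a variant of stagewise orthogonal matching pursuit~\cite{StOMP}. It uses fresh columns at each stage, as does the encoder of~\cite{VST}. The first step in our analysis of SA is the reweighting argument behind Jarzynski's equality~\cite{Jar}.

\section{Analytical results}\label{sec:results}
\subsection{Expression of the algorithmic limit}
The leading term is $\Phi=\Phi(\alpha,\rho)$ of \eqref{eq:Phi}. The size of the remainder is expressed through
\[
L=3+\log\frac1\delta,\qquad \Delta=\log\frac{e\alpha}{\delta}\cdot\log L .
\]

\begin{theorem}\label{thm:main}
Let $0<\rho<\alpha<1$ and $\sigma\ge0$.
\begin{enumerate}
\item[(a)] For every stable algorithm and every fixed $v>0$,
\[
\Prob\Bigl(\sigma^2+2\ex([\hat x]_K)\ge v\ \text{ and }\ \mc E(\hat x)\le v\,e^{-\Phi-66\Delta}\Bigr)\to0 .
\]
\item[(b)] Let $\alpha\le\alpha_0<1$. Algorithm~\ref{alg} is stable and uses $O(N^3)$ arithmetic operations. Its output is $K$-sparse and satisfies $\ey(\hat x)\le(1+\sigma^2)e^{-\Phi+C\Delta}$ w.h.p., where $C$ depends only on $\alpha_0$.
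\end{enumerate}
Consequently, for $\sigma>0$ and $\alpha\le\alpha_0$,
\begin{equation}\label{eq:main}
\log\frac1{\epsilon_{\rm alg}}=\log^2\frac1{\alpha-\rho}-\log^2\frac1\alpha+O(\Delta),
\end{equation}
with an implied constant depending only on $\alpha_0$ and $\sigma$.
\end{theorem}

Parts (a) and (b) are proved in appendices~\ref{app:lower} and~\ref{app:alg}. Equation~\eqref{eq:main} follows by taking $v=\sigma^2$.

\begin{algorithm}[htbp]
\caption{Stagewise forward selection}\label{alg}
\begin{algorithmic}[1]
\State $J\gets\lceil L^2\log(\alpha/\delta)\rceil$,\quad $m_\ell\gets\alpha(\delta/\alpha)^{\ell/J}$,\quad $n_\ell\gets N(m_{\ell-1}-m_\ell)$,\quad $\Omega\gets L^3\sqrt{\alpha/\delta}$
\State split $\{1,\dots,N-1\}$ into fixed groups $\mc G_1,\dots,\mc G_J$ of sizes $n_\ell+(N-K)/J$, rounding so that $\sum_\ell n_\ell\le K-1$
\State draw i.i.d.\ standard exponential variables $\omega_j$ \Comment{the seed}
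\State $\tilde y\gets y+\Omega\sqrt N a_N$,\quad $r\gets\tilde y$,\quad $S\gets\emptyset$
\For{$\ell=1,\dots,J$}
\State $g_j\gets\sqrt N\,a_j\cdot r/\|r\|$ for $j\in\mc G_\ell$
\State add to $S$ the $n_\ell$ indices of $\mc G_\ell$ with the largest scores $|g_j|+\omega_j/\log^2N$
\State $x\gets$ least squares fit of $\tilde y$ on $S$,\quad $r\gets\tilde y-Ax$
\EndFor
\State \Return $x$ with its $N$th component set to $-\Omega\sqrt N$
\end{algorithmic}
\end{algorithm}

Two features of Algorithm~\ref{alg} are there for the proof. The shift by $a_N$ weakens the dependence between the data and the unused columns, and the small random term in the score makes stability easy to verify. The algorithm is meant to minimise the fit error and not to estimate $x_0$.

\subsection{Some simple limits}
\paragraph{Near the interpolation point}
For fixed $\alpha$ and $\sigma>0$, as $\delta\to0$,
\[
\log\frac1{\epsilon_{\rm alg}}=\log^2\frac1\delta+O\Bigl(\log\frac1\delta\cdot\log\log\frac1\delta\Bigr).
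\]
The error falls faster than any power of $\delta$, and the leading term depends on neither the signal nor the noise strength. The formal substitution $\delta=1/N$, which our theorem does not cover, gives the scale $N^{-\Theta(\log N)}$ known for the Karmarkar--Karp algorithm in number partitioning~\cite{Yakir}.

\paragraph{Highly overcomplete designs}
For a fixed compression rate $r=\rho/\alpha\in(0,1)$ and $\alpha\to0$, we have $\Delta=O(\log\log(1/\alpha))$, and hence
\[
\epsilon_{\rm alg}=\alpha^{\,2\log\frac1{1-r}+o(1)} .
\]
The counting bound~\cite{AT,MM} has the larger exponent $2r/(1-r)$. As far as the exponent is concerned, this answers the question in~\cite{NOOK}: no stable algorithm improves on greedy selection.

\paragraph{Noiseless case}
For $\sigma=0$, part (a) gives a dichotomy. A stable algorithm whose input error stays above a constant $v/2$ has $\mc E\ge ve^{-\Phi-66\Delta}$ w.h.p. Its fit error can thus vanish only if it reconstructs the signal, however close $\rho$ is to $\alpha$.

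\subsection{Entropy curve and ground state}
Let $\mc N(\epsilon)$ be the number of supports with $\ey(S)\le\epsilon$, and let $H_2(\rho)=-\rho\log\rho-(1-\rho)\log(1-\rho)$.

\begin{theorem}\label{thm:entropy}
Fix $\alpha\in(0,1)$ and $\sigma>0$. There are $C,\delta_0>0$ such that the following holds for $\delta<\delta_0$ and each fixed $\epsilon\in(0,1]$. Put $s_0=H_2(\rho)-\frac\delta2\log\frac1\epsilon$. Then w.h.p.
\[
\mc N(\epsilon)\le e^{N(s_0+C\delta L)},\qquad\text{and}\qquad \mc N(\epsilon)\ge e^{N(s_0-C\delta L)}\quad\text{if }s_0>C\delta L .
\]
In particular, $\log(1/\epsilon_{\min})=2H_2(\rho)/\delta+O(L)$ w.h.p.
\end{theorem}

The upper bound is the usual counting argument. The lower bound, proved in appendix~\ref{app:entropy}, shows that the Gaussian design attains it. Combining the two theorems,
\[
\frac{\log(1/\epsilon_{\rm alg})}{\log(1/\epsilon_{\min})}=(1+o(1))\frac{\delta\log^2(1/\delta)}{2H_2(\alpha)}\longrightarrow0\qquad(\delta\to0).
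\]
At the algorithmic limit the entropy is still $H_2(\rho)-O(\delta L^2)$, which is almost its maximal value. Stable algorithms therefore stop near the top of the entropy curve.

\section{Monte Carlo-based optimisation and its performance}\label{sec:SA}
We have not shown that SA is stable, so it needs a separate argument. The SA of~\cite{ONOK} starts from a uniformly random support $S_0$ and follows a schedule $0=\mu_0\le\mu_1\le\cdots$ of inverse temperatures. At trial $t$ it proposes to exchange a random selected variable with a random unselected one. It accepts by the Metropolis rule for the weight $e^{-M\mu_t\ey(S)}$, which gives $S_t$.

Let $\epsilon_{\rm eq}(\mu)$ be the average of $\ey(S)$ under that weight for the given instance. It decreases to $\epsilon_{\min}$ as $\mu\to\infty$. The reason for calling a region easy in~\cite{ONOK} is that SA is expected to follow this curve to its end. We allow a lag by an arbitrary constant factor $\lambda\ge1$. A run is \emph{$\lambda$-adiabatic up to time $t$} if
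\[
\ey(S_{k-1})\le\lambda\,\epsilon_{\rm eq}(\mu_k)\qquad\text{for every }k\le t\text{ with }\mu_k>\mu_{k-1}.
\]

\begin{theorem}\label{thm:SA}
Fix $\alpha\in(0,1)$, $\sigma>0$ and $\lambda\ge1$. There are $\Gamma,\delta_0>0$ such that the following holds for $\delta<\delta_0$ and every schedule, which may depend on the instance. W.h.p.\ there is no $t\le e^{\delta N}$ such that the run is $\lambda$-adiabatic up to time $t$ and $\ey(S_t)\le\delta^\Gamma$.
\end{theorem}

The proof is in appendix~\ref{app:SA}. However slowly the system is cooled within this time, it leaves the equilibrium curve at an error polynomial in $\delta$, whereas that curve continues down to $e^{-\Theta(1/\delta)}$.

In~\cite{ONOK} a low-temperature departure of SA from the analytical curve was seen at $\alpha=0.5$, $\rho=0.4$ and was attributed to the finite system size. Theorem~\ref{thm:SA} shows that such a departure survives the limit $N\to\infty$ when $\rho$ is close enough to $\alpha$. We have not estimated $\delta_0$, so we make no claim about those particular values.

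\section{Conclusion}\label{sec:conclusion}
We have determined the algorithmic limit of the fit error in \eqref{eq:l0} for stable algorithms, up to the remainder in \eqref{eq:main}, and have shown that greedy selection attains it. Near the interpolation point the ground state lies far below this limit, and SA leaves equilibrium far above it.

Several questions remain. Our bounds do not give the exact value of $\epsilon_{\rm alg}$ at moderate $\delta$, and they do not move the threshold for perfect reconstruction in the noiseless case. Theorem~\ref{thm:main}(a) concerns stable algorithms and not all polynomial-time algorithms. Theorem~\ref{thm:SA} does not say where SA ends once it has left equilibrium. It would also be interesting to identify, within the replica framework, the transition responsible for that departure.

\appendix
\section{Impossibility for stable algorithms}\label{app:lower}
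Symbols introduced in an appendix are local to it. In this one, $c$ and $C$ are positive constants that may depend on all fixed parameters but not on $N$.

\subsection{Preliminaries}
We use $B=A/\sqrt\alpha$, whose entries have variance $1/M$, and multiply all coefficient vectors by $\sqrt\alpha$. The first condition in Theorem~\ref{thm:main}(a) then reads $\sigma^2+\|x-x_0\|^2/M\ge v$ for $x=[\hat x]_K$. Set
\[
\Lambda=9\sqrt L,\quad b=30\log L,\quad T=\frac\Phi2+b\log\frac{e\alpha}\delta+1,\quad\eta=\frac{\sqrt v}4e^{-T},\quad\theta=\frac{\eta\delta}\alpha .
\]
Since $L\ge3$, one checks that
\begin{equation}\label{eq:const}
1+T\le12L^2,\qquad b\ge15+\log(2\Lambda)+\log(1+T).
\end{equation}
A \emph{solution} of an instance is a $K$-sparse $x$ with $\|y-Bx\|^2\le\theta^2d$. Equivalently $\ey(x)\le\epsilon_*$, where
\[
\epsilon_*=\frac v{32}\Bigl(\frac\delta\alpha\Bigr)^3e^{-2T}\ge v\,e^{-\Phi-66\Delta}.
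\]
Let $(B_t,\xi_t)$, $t=0,\dots,n$, be the stationary Markov chain of instances with steps \eqref{eq:OU}, where $n<N$. Write $y_t=B_tx_0+\xi_t$, and let $B_{t,S}$ consist of the columns of $B_t$ in $S$.

\begin{lemma}\label{lem:unif}
With probability at least $1-e^{-cN}$, the following hold for all $t$ and all supports $S$.
\begin{enumerate}
\item[(i)] The least singular value of $B_{t,S}$ is at least $c$, and $\|y_t\|\le C\sqrt M$. Hence every solution has norm at most $C_0\sqrt M$, for a constant $C_0$.
\item[(ii)] $\|B_tu\|\le5\sqrt L\,\|u\|$ for all $2K$-sparse $u$.
\item[(iii)] $\log\det\bigl(B_{t,S}^{\top}B_{t,S}+(d/M)^2I\bigr)\le-K+d\log(M/d)+d+o(N)$.
\item[(iv)] For any $J_0=\lceil25/\alpha\rceil$ times with mutual distances at least $2/\tau$, and any $x\in\R^N$, the sum of $\|y_t-B_tx\|^2$ over these times is at least $\frac{J_0}4(M\sigma^2+\|x-x_0\|^2)$.
\end{enumerate}
\end{lemma}

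\begin{proof}
(i) The least singular value of $B_{t,S}$ is at most $s$ with probability at most $(eMs/(d+1))^{d+1}$~\cite[Proposition A.3]{HMT}. For a small constant $s$ this beats the number of pairs $(t,S)$. The entries of $y_t$ are i.i.d.\ Gaussian with bounded variance.

(ii) A standard Gaussian $p\times q$ matrix has its largest singular value at most $\sqrt p+\sqrt q+s$ and, if $p\ge q$, its smallest at least $\sqrt p-\sqrt q-s$, each except with probability $e^{-s^2/2}$~\cite{DS}. Take $s=3\sqrt{ML}$. There are at most $e^{2ML}$ column sets of size $\min(2K,N)$.

(iii) Let $X=B_{t,S}^\top B_{t,S}$. The left side is at most $\log\det X+(d/M)^2\operatorname{tr}X^{-1}$. The Wishart moments are $\E\det X=M!/(d!\,M^K)$ and $\E\operatorname{tr}X^{-1}=MK/(d-1)$. Jensen's inequality and Stirling's formula give the stated bound for the mean. The left side is also an $(M/d)$-Lipschitz function of the standard Gaussian matrix $\sqrt MB_{t,S}$. It therefore exceeds its mean by $N^{3/4}$ with probability at most $e^{-cN^{3/2}}$, and a union bound applies.

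(iv) Stack the matrices $[\sqrt MB_t,\ \xi_t/\sigma]$ at the given times, using a dummy Gaussian last column if $\sigma=0$. The correlation matrix of the $J_0$ blocks has off-diagonal row sums at most $2e^{-2}/(1-e^{-2})<1/2$, so its eigenvalues exceed $1/2$. By the bound quoted in (ii), the stacked $J_0M\times(N+1)$ matrix has least singular value at least $\sqrt{J_0M}/2$, except with probability $e^{-cN}$. Apply it to the vector $((x_0-x)/\sqrt M,\sigma)$. There are only polynomially many choices of times.
\end{proof}

\subsection{Classification of sparse vectors}
For a $K$-sparse $x$, define
\[
m_x(u)=\alpha-\frac1N\#\{i:|x_i|>u\}\in[\delta,\alpha],\qquad I_x(D)=\int_\eta^Dm_x(u)\frac{du}u .
\]
Let $D$ be of the form $\eta e^k$ with $k$ an integer and $4\eta\le D\le\eta e^T/(2\Lambda)$. Let $\kappa$ be an integer in $[1,2L]$. The \emph{class} $\mc X(D,\kappa)$ consists of the $K$-sparse vectors with
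\begin{equation}\label{eq:class}
I_x(D)\ge\kappa\bigl(m_x(2\Lambda D)-\delta\bigr)+4m_x(D)+3(1+T)e^{-\kappa}+6\delta .
\end{equation}
The number of classes does not depend on $N$.

\begin{lemma}\label{lem:class}
Every $K$-sparse vector belongs to some class.
\end{lemma}

\begin{proof}
Write $m(s)=m_x(\eta e^s)$ and $I(s)=I_x(\eta e^s)$, so that $I'=m$ almost everywhere. The function
\[
F(m)=bm+\int_\delta^m\log\frac1{m'}\,dm'
\]
is increasing on $[\delta,\alpha]$. Suppose that $I(s)\le F(m(s))$ for all $s\in[0,T]$. Then $m\ge\delta$ always, $m\ge F^{-1}(I)$ once $I\ge F(\delta)$, and $I(T)\le F(\alpha)$. Hence
\[
T=\int_0^{I(T)}\frac{dI}m\le\frac{F(\delta)}\delta+\int_\delta^\alpha\frac{F'(m)}m\,dm=b+b\log\frac\alpha\delta+\frac\Phi2=T-1,
\]
which is absurd. So there is $s\in[0,T]$ such that, with $m=m(s)$,
\[
I(s)>F(m)\ge bm+(m-\delta)\log(1/m).
\]
Since $I(s)\le sm$, we have $s>b$.

Take $k=\lfloor s-\log(2\Lambda)\rfloor$, $D=\eta e^k$ and $\kappa=\lceil\log((1+T)/m)\rceil$. By \eqref{eq:const} these lie in the allowed ranges. Monotonicity of $m_x$ gives $m_x(D)\le m_x(2\Lambda D)\le m$ and
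\[
I_x(D)\ge I(s)-(1+\log(2\Lambda))m>(m-\delta)\log(1/m)+(b-1-\log(2\Lambda))m .
\]
The right side of \eqref{eq:class} is at most $(m-\delta)\log(1/m)+(14+\log(1+T))m$. The claim follows from \eqref{eq:const}.
\end{proof}

\subsection{The gap around a subspace}
\begin{proposition}\label{prop:gap}
Fix a class $\mc X=\mc X(D,\kappa)$. There is an integer $R$, independent of $N$, $n$ and $\tau$, such that the following holds with probability at least $1-e^{-cN}$. Every point of norm at most $C_0\sqrt M$ is within distance $D\sqrt M/2$ of a subspace $V$, of dimension at most $R+2$, for which no solution $x\in\mc X$ of any of the instances satisfies
\begin{equation}\label{eq:window}
D\sqrt M\le\dist(x,V)\le2D\sqrt M .
\end{equation}
\end{proposition}

\begin{proof}
We compare two estimates of a weighted volume of near-solutions. The weight of one coefficient is
\[
w(u)=\begin{cases}e^{-\kappa}\max\{1,\,D/\max(|u|,\eta)\},&|u|\le\Lambda D,\\ 1,&|u|>\Lambda D.\end{cases}
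\]
For a subspace $V$ of dimension at most $R+2$, put
\[
\mc U_V=\{u:\|u\|\le N,\ D\sqrt M/2\le\dist(u,V)\le3D\sqrt M\},
\]
and define a random measure on $K$-sparse vectors by
\[
\nu_V(du)=\sum_{t=0}^n\sum_S\mathbf 1\{u\in\mc U_V\}\,e^{-\|y_t-B_tu\|^2/2\theta^2}\prod_{i\in S}w(u_i)\,du_S .
\]
Here $du_S$ is Lebesgue measure on the vectors vanishing outside $S$. Fix a deterministic point $p$. Let $V_0$ be the span of $x_0$ and $p$, let $V_j=V_{j-1}+\R u^j$, and set
\[
Z=\int\nu_{V_0}(du^1)\int\nu_{V_1}(du^2)\cdots\int\nu_{V_{R-1}}(du^R).
\]

\emph{Step 1: upper bound on $\E Z$.} Fix $u^1,\dots,u^R$ and the corresponding times. Condition on all the noises and on the restrictions of all the $B_t$ to $V_{j-1}$. This determines every $y_t$ and the first $j-1$ exponential factors. Write $D_{u^j}=\dist(u^j,V_{j-1})/\sqrt M$. Conditionally, each $B_tu^j$ is a known vector plus $\mc N(0,D_{u^j}^2I)$. The $j$th exponential factor thus has conditional mean at most $(\theta/D_{u^j})^M$. Integrating from the last variable to the first gives $\E Z\le U^R$, provided that $U$ bounds
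\begin{equation}\label{eq:one}
(n+1)\sum_S\int_{\mc U_V}(\theta/D_u)^M\prod_{i\in S}w(u_i)\,du_S
\end{equation}
uniformly in $V$.

Approximate the projection of $u$ on $V$ by a point $z$ from a $(1/N)$-net of the ball of radius $N$ in $V$. Approximate $D_u$ by a grid value $D'\in[D/2,3D]$ with $D'\le D_u\le(1+1/N)D'$. There are $N^{O(R)}$ pairs $(z,D')$. For the right pair, $\|u-z\|^2/2D'^2\le M/2+O(1)$, so that
\[
(\theta/D_u)^M\le C\,(\theta/D')^Me^{M/2}e^{-\|u-z\|^2/2D'^2}.
\]
The integral now factorises. Dropping the restriction on the size of $S$, we get
\[
\sum_S\int e^{-\|u-z\|^2/2D'^2}\prod_{i\in S}w(u_i)\,du_S\le(2\pi D'^2)^{K/2}\prod_{i=1}^N\Bigl[e^{-z_i^2/2D'^2}+\E\,w(z_i+D'g)\Bigr],
\]
where $g$ is standard Gaussian. The density of $z_i+D'g$ is at most $2/(\sqrt{2\pi}D)$. The range $|u|\le\Lambda D$ therefore contributes to $\E\,w$ at most
\[
e^{-\kappa}\Bigl(1+\frac4{\sqrt{2\pi}}\bigl(1+\log(D/\eta)\bigr)\Bigr)\le3(1+T)e^{-\kappa}.
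\]
The rest of the bracket is $e^{-z_i^2/2D'^2}+\Prob(|z_i+D'g|>\Lambda D)$. If $|z_i|\le\Lambda D/2$, the second term is at most $2e^{-\Lambda^2/72}\le2\delta$. Otherwise the first term obeys this bound. Each bracket is thus at most $1+2\delta+3(1+T)e^{-\kappa}$, and \eqref{eq:one} is bounded by
\begin{equation}\label{eq:U}
U=(2\pi\theta^2)^{K/2}\exp\Bigl\{\frac M2+d\log\frac{2\theta}D+2d+3(1+T)e^{-\kappa}N+o(N)\Bigr\}.
\end{equation}

\emph{Step 2: mass created by one solution.} Assume the event of Lemma~\ref{lem:unif}. Let $x\in\mc X$ be a solution of instance $t$ satisfying \eqref{eq:window}, and let $S$ be a support containing its nonzero components. For $h$ vanishing outside $S$, put
\[
Y(h)=\sum_{i\in S:\,|x_i|\le D}\frac{|h_i|}\eta+\kappa\,\#\{i:|h_i|>\Lambda D\},\qquad
\mc H=\{h:\|h\|\le2\eta\sqrt M,\ Y(h)\le4Nm_x(D)\}.
\]
The set $\mc H$ is symmetric, and $x+\mc H\subset\mc U_V$ because $D\ge4\eta$.

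The function $u\mapsto\log_+(D/\max(|u|,\eta))$ is $(1/\eta)$-Lipschitz, and its sum over the $x_i$ with $i\in S$ equals $NI_x(D)-d\log(D/\eta)$. Also, $|x_i+h_i|\le\Lambda D$ requires $|x_i|\le2\Lambda D$ or $|h_i|>\Lambda D$. For $h\in\mc H$, \eqref{eq:class} therefore gives
\begin{align}
\sum_{i\in S}\log w(x_i+h_i)&\ge NI_x(D)-d\log\frac D\eta-\kappa N\bigl(m_x(2\Lambda D)-\delta\bigr)-Y(h)\notag\\
&\ge-d\log\frac D\eta+3(1+T)e^{-\kappa}N+6d .\label{eq:weight}
\end{align}
By the symmetry of $\mc H$, the inequality $\cosh\ge1$ and $\|y_t-B_tx\|^2\le\theta^2d$,
\begin{align}
\int_{\mc H}e^{-\|y_t-B_t(x+h)\|^2/2\theta^2}dh&\ge e^{-d/2}\int_{\mc H}e^{-\|B_th\|^2/2\theta^2-\|h\|^2/2\eta^2}dh\notag\\
&=e^{-d/2}(2\pi\theta^2)^{K/2}\det\bigl(B_{t,S}^\top B_{t,S}+(d/M)^2I\bigr)^{-1/2}\,\Prob(h\in\mc H).\label{eq:blob}
\end{align}
In the last expression $h$ is a centred Gaussian vector with covariance at most $\eta^2I$. Hence $\E\|h\|^2\le\eta^2M$ and
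\[
\E Y(h)\le(Nm_x(D)-d)+2\kappa Ke^{-8\Lambda^2}\le Nm_x(D).
\]
Markov's inequality gives $\Prob(h\in\mc H)\ge1/2$. By \eqref{eq:weight}, \eqref{eq:blob} and Lemma~\ref{lem:unif}(iii), the total mass of $\nu_V$ is at least
\[
U_*=(2\pi\theta^2)^{K/2}\exp\Bigl\{\frac K2-\frac d2\log\frac Md-d\log\frac D\eta+3(1+T)e^{-\kappa}N+5d-o(N)\Bigr\}.
\]
Comparing with \eqref{eq:U} and using $\theta/\eta=d/M$, we find for large $N$ that
\[
\log\frac U{U_*}=\Bigl(\log2-\frac52\Bigr)d-\frac d2\log\frac Md+o(N)\le-d .
\]

\emph{Step 3: conclusion.} Suppose that every subspace of dimension at most $R+2$ containing $V_0$ admits a solution in $\mc X$ with \eqref{eq:window}. On the event of Lemma~\ref{lem:unif}, Step 2 applies to each of the nested integrals, so $Z\ge U_*^R$. By Step 1 and Markov's inequality, this has probability at most $e^{-Rd}$. Let $p$ range over a $(D\sqrt M/2)$-net of the ball of radius $C_0\sqrt M$ in $\R^N$. The net has at most $(1+4C_0/D)^N$ points, so it suffices to choose $R$ with $R\delta>\log(1+4C_0/D)$.
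\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(a)}
Suppose that the probability in the theorem stays bounded away from zero along a subsequence. By Lemma~\ref{lem:class}, along a further subsequence there are a class $\mc X(D,\kappa)$ and $p_1>0$ such that the following \emph{success} event has probability at least $p_1$:
\[
x=[\hat x]_K\in\mc X(D,\kappa),\qquad\mc E(\hat x)\le\epsilon_*,\qquad\sigma^2+\|x-x_0\|^2/M\ge v .
\]
Take $R$ from Proposition~\ref{prop:gap}, and set
\[
J_1=J_0\lceil(1+2C_0/D)^{R+2}\rceil,\qquad n=2\lceil1/\tau\rceil J_1=o(N).
\]
Run the algorithm on all instances of the chain with one seed. Call a step \emph{good} if both its ends are successes and the two outputs differ by at most $D\sqrt M/2$.

The Ornstein--Uhlenbeck operator is positive semidefinite and fixes constants. Hence both ends of a step are successes with probability at least $p_1^2$. By stability, the step is good with probability at least $p_1^2/2$ for large $N$.

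Following~\cite{HS}, fix the seed and let $\mc K$ be the transition operator of the chain restricted to good steps. It is self-adjoint, since the chain is reversible and goodness is symmetric. As $n$ is even, the spectral theorem and Jensen's inequality give $\langle1,\mc K^n1\rangle\ge\langle1,\mc K1\rangle^n$. Averaging over the seed and applying Jensen's inequality again, all $n$ steps are good with probability at least $(p_1^2/2)^n=e^{-o(N)}$. For large $N$ this event must therefore intersect those of Lemma~\ref{lem:unif} and Proposition~\ref{prop:gap}. We show that it cannot.

On the intersection, the vectors $x^t=[\hat x^t]_K$ are solutions in $\mc X(D,\kappa)$. Since $\sqrt{\epsilon_*}\le\eta\le D/4$, they satisfy $\|x^{t+1}-x^t\|\le D\sqrt M$. Let $V$ be the subspace that Proposition~\ref{prop:gap} provides for the point $x^0$. The sequence starts within $D\sqrt M/2$ of $V$ and cannot jump over \eqref{eq:window}. Thus every $x^t$ is within $D\sqrt M$ of $V$.

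The ball of radius $C_0\sqrt M$ in $V$ is covered by at most $J_1/J_0$ balls of radius $D\sqrt M$. Among the multiples of $2\lceil1/\tau\rceil$ there are consequently $J_0$ times whose solutions are within $4D\sqrt M$ of one another. Let $x$ be one of these solutions. We have $D\le\sqrt v/(72\sqrt L)$, so Lemma~\ref{lem:unif}(ii) gives, at each of these times,
\[
\|y_t-B_tx\|\le\theta\sqrt d+20\sqrt L\,D\sqrt M<\tfrac12\sqrt{vM}.
\]
This contradicts Lemma~\ref{lem:unif}(iv), because $M\sigma^2+\|x-x_0\|^2\ge vM$. \qed

\section{Analysis of stagewise forward selection}\label{app:alg}
We return to the original normalisation. The output of Algorithm~\ref{alg} is $K$-sparse and its residual is the final $r$. The cost is that of $J$ least squares fits, and $J$ does not depend on $N$.

\subsection{Fit error}
Here $C$ depends only on $\alpha_0$. Put $\gamma=\log(\alpha/\delta)/J\le L^{-2}$ and $\zeta=2/L^3$.

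The vector $\tilde y$ follows the linear model on the first $N-1$ columns, with an independent Gaussian noise of variance
\[
\tilde\sigma^2=\sigma^2+(\Omega+x_{0N}/\sqrt N)^2=\sigma^2+\Omega^2+o(1).
\]
At stage $\ell$, condition on $\tilde y$ and on the columns and seeds of the earlier groups. Let $y_\ell$ be $\tilde y$ minus the contribution of those groups to $Ax_0$. Its entries have variance $v_\ell^2\ge\tilde\sigma^2$. Let $x_{0,\ell}$ be the restriction of $x_0$ to $\mc G_\ell$. Gaussian conditioning shows that the block $H=\sqrt NA_{\mc G_\ell}$ has the law of
\begin{equation}\label{eq:cond}
\bar H+G\Sigma^{1/2},\qquad\bar H=\frac{y_\ell\,x_{0,\ell}^\top}{\sqrt N\,v_\ell^2},\qquad\Sigma=I-\frac{x_{0,\ell}\,x_{0,\ell}^\top}{Nv_\ell^2},
\end{equation}
where $G$ is a fresh standard Gaussian matrix. W.h.p.\ $\|\bar H\|_{\rm op}\le2\sqrt M/\Omega=\zeta\sqrt d$.

Write $m=m_{\ell-1}$ and $\hat r=r/\|r\|$. The vector $g=H^\top\hat r$ differs from the standard Gaussian vector $G^\top\hat r$ by at most $\zeta\sqrt{mN}+o(\sqrt N)$ in norm. The number selected is $n_\ell=(1-e^{-\gamma})mN$, which is a fraction at most $mL/(1-\alpha_0)$ of the group. We have $\Prob(|\mc N(0,1)|>q)\ge c\,e^{-q^2/2}/(1+q)$ with an absolute constant $c$. The corresponding upper quantile therefore satisfies $q^2\ge2\log(1/m)-C\log L$. The random terms in the scores are uniformly $o(1)$. Hence the selected part $g_*$ of $g$ obeys, w.h.p.,
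\[
\|g_*\|\ge(\sqrt{\beta_\ell}-\zeta-o(1))\sqrt{mN},\qquad
\beta_\ell=(1-e^{-\gamma})\bigl(2\log(1/m)-C\log L\bigr)_+\le2\gamma L\le\frac2L .
\]

Consider the combination $Hg_*/\|g_*\|$ of the new columns. After the earlier selected columns are projected out, it equals $\|g_*\|\hat r+f$, where $f$ is orthogonal to $\hat r$ and lies in a fixed space of dimension $mN+O(1)$. The selection depends on $G$ only through $G^\top\hat r$, and $\Sigma\le I$. So \eqref{eq:cond} gives $\|f\|\le(1+\zeta+o(1))\sqrt{mN}$ w.h.p. Fitting $r$ with this one combination already lowers $\log\|r\|^2$ by
\[
\log\Bigl(1+\frac{\|g_*\|^2}{\|f\|^2}\Bigr)\ge\log\bigl(1+(\sqrt{\beta_\ell}-2\zeta)_+^2\bigr)-o(1)\ge\beta_\ell-\beta_\ell^2-4\zeta-o(1).
\]

We now sum over the stages, using
\[
\sum_\ell2\gamma\log\frac1{m_{\ell-1}}=\Phi-\gamma^2J,\qquad\gamma\Phi\le1,\qquad\sum_\ell\beta_\ell^2\le4\gamma J,\qquad4\zeta J\le9 .
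\]
Since $\gamma J=\log(\alpha/\delta)$, the total decrease is at least $\Phi-C\Delta$. Initially $\|\tilde y\|^2/2M\le(1+\sigma^2)\Omega^2$ w.h.p., and $\log\Omega^2\le C\Delta$. This proves the bound on $\ey$.

\subsection{Stability}
Take $\tau=N^{-1/2}$ and mark the second run by primes. Call a quantity \emph{small} if it is at most $N^{-c}$ w.h.p.\ for some $c>0$. Constants may now depend on all fixed parameters. The quantities $\|A-A'\|_{\rm op}$, $\|\tilde y-\tilde y'\|/\sqrt N$ and $\|y_\ell-y_\ell'\|/\sqrt N$ are small.

By Lemma~\ref{lem:unif}(i), all the least squares vectors have norm $O(\sqrt N)$. For a fixed set of at most $K$ of the first $N-1$ columns, the squared residual of $\tilde y$ stochastically dominates $\tilde\sigma^2\chi_d^2$. A union bound then shows that all residuals have norm at least $c\sqrt N$ w.h.p.

We show by induction that $\|x-x'\|/\sqrt N$ is small after each stage. Assume this before stage $\ell$, so that $\|\hat r-\hat r'\|$ is small. Condition on the past of both runs. The joint covariance of the two instances is that of one instance tensored with a $2\times2$ correlation matrix. So \eqref{eq:cond} holds for each run, with correlation $e^{-\tau}$ between $G$ and $G'$. Then $g_j-g_j'$ is Gaussian, with variance at most $\|\hat r-\hat r'\|^2+2\tau$ and mean
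\[
\frac{x_{0j}}{\sqrt N\,v_\ell^2}\,(\hat r\cdot y_\ell-\hat r'\cdot y_\ell').
\]
Since $|x_{0j}|\le\log N$, it follows that $\max_j|g_j-g_j'|\le N^{-c}$ w.h.p., at this stage and at all earlier ones.

Call a selected index \emph{marginal} if its score exceeds the largest unselected score of its group by at most $2N^{-c}$. An index selected in one run but not in the other must be marginal in the former. Condition on the first instance, on its selected sets up to stage $\ell$ and on the largest unselected scores. This determines $x$. The $\omega_j$ of the selected indices are then independent exponentials, each conditioned to exceed a given value. By lack of memory, each selected index is marginal with probability at most $2N^{-c}\log^2N$.

Let $\bar x$ and $\bar x'$ be the restrictions of $x$ and $x'$ to the indices selected in both runs. Markov's inequality shows that $\|x-\bar x\|/\sqrt N$ is small, and by symmetry so is $\|x'-\bar x'\|/\sqrt N$. Up to small multiples of $\sqrt N$, we therefore have
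\[
\|\tilde y-A\bar x'\|\approx\|\tilde y'-A'x'\|\le\|\tilde y'-A'\bar x\|\approx\|\tilde y-Ax\| .
\]
By the optimality of $x$, $\|A(\bar x'-x)\|^2=\|\tilde y-A\bar x'\|^2-\|\tilde y-Ax\|^2$, and this is a small multiple of $N$. Lemma~\ref{lem:unif}(i) shows that $\|\bar x'-x\|/\sqrt N$ is small. This completes the induction and the proof of Theorem~\ref{thm:main}(b). \qed

\section{Evaluation of the entropy}\label{app:entropy}
Here $c$, $C$ and the constants in $O(\cdot)$ depend only on $\alpha$ and $\sigma$, and $\delta$ is small.

Given $A$, the residual on a fixed support is a $d$-dimensional Gaussian vector with covariance $\sigma^2I$. Bounding its density by the maximal value gives
\begin{equation}\label{eq:ball}
\Prob(\ey(S)\le\epsilon)\le\Bigl(\frac{2eM\epsilon}{d\sigma^2}\Bigr)^{d/2}=\epsilon^{d/2}e^{O(dL)} .
\end{equation}
Markov's inequality yields the upper bound in Theorem~\ref{thm:entropy}.

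For the lower bound, put $r^2=c_1\delta\epsilon$ and $h=\frac\delta2\log\frac1\epsilon+C_1\delta L$. We choose $c_1$ small and then $C_1$ large, and we may assume $h\le H_2(\rho)$. Let $\mc F$ be a list of $\lceil e^{hN}\rceil$ independent uniform supports. Let $\nu$ be the law of a uniform unit vector on a uniformly chosen member of $\mc F$.

\emph{Step 1: removing the signal.} Let $e_0$ be a unit vector whose span contains $x_0$. Replace $Ae_0$ by an independent copy, leave $A$ unchanged on $e_0^\perp$, and call the result $G/\sqrt N$. Then $G$ is standard Gaussian and independent of $y$. Except with exponentially small probability,
\[
\|(A-G/\sqrt N)x\|\le C|x\cdot e_0|\quad\text{for all }x,\qquad\|y\|\le C\sqrt N .
\]
Rotate $\R^M$ so that $y$ points along the first axis. Let $g$ be the first row of $G$, and let $G'$ consist of the other rows.

\emph{Step 2: a second moment.} For a unit vector $x$, put $Q(x)=e^{-\|G'x\|^2/2r^2}$ and $Q_0=\E Q(x)$. For unit vectors with overlap $q=x\cdot x'$, a Gaussian integration gives
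\[
\frac{\E\,Q(x)Q(x')}{Q_0^2}\le\Psi(q):=\Bigl(1-\frac{q^2}{(1+r^2)^2}\Bigr)^{-M/2}.
\]
Draw $x$ and $x'$ independently from $\nu$, with supports $S$ and $S'$, and average over $\mc F$. We claim that
\begin{equation}\label{eq:second}
\E\Psi\le N,\qquad\E[\Psi;\,|q|\ge1/2]\le e^{-d}.
\end{equation}
Write $q=\sqrt w\,u$, where $w=\sum_{i\in S'}x_i^2$. The variable $u$ is independent of $(w,S,S')$ and has density $O(\sqrt K)(1-u^2)^{(K-3)/2}$ on $[-1,1]$. Let $w_0=(1+\alpha)/2$.

If $w\le w_0$, then $1-wu^2\ge(1-u^2)^{w_0}$, so $\Psi\le(1-u^2)^{-w_0M/2}$. As $K-w_0M\ge cN$, this case contributes $O(\sqrt N)$ in total and at most $e^{-cN}$ on $|q|\ge1/2$.

If $w>w_0$, we use
\[
\Psi\le(1-u^2)^{-(K-3)/2}\max(1-w,\,r^2/2)^{-(d+3)/2}.
\]
The first factor has mean $O(\sqrt N)$. Let $k=|S\setminus S'|$. The event $k\le4d$, which includes drawing the same member of $\mc F$ twice, has probability at most $e^{-hN+O(dL)}$, because $h\le H_2(\rho)$. Its contribution is at most $e^{-hN+O(dL)}r^{-d}\le e^{-2d}$ when $C_1$ is large.

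For $k>4d$, the variable $1-w$ has law ${\rm Beta}(k/2,(K-k)/2)$, or equals $1$ if $k=K$. Therefore
\[
\E[(1-w)^{-(d+3)}\mid k]\le\Bigl(\frac K{k-2d-6}\Bigr)^{d+3}\le e^{O(dL)}.
\]
For independent supports, the hypergeometric and $\chi^2$ tail bounds show that $w$ concentrates at $\rho<\alpha$, with $\Prob(w>w_0)\le e^{-cN}$. By the Cauchy--Schwarz inequality this last case contributes at most $e^{-cN/2+O(dL)}\le e^{-2d}$. This proves \eqref{eq:second}.

\emph{Step 3: one good support.} Let
\[
\mc Z=\{x:\|G'x\|\le2r\sqrt M,\ |x\cdot e_0|\le N^{-1/4}\},\qquad Z=\int_{\mc Z}Q\,d\nu .
\]
Under the measure tilted by $Q(x)$, the entries of $G'x$ have variance at most $r^2$. Also $\E(x\cdot e_0)^2=1/N$. Thus $\E Z=(1-o(1))Q_0$.

By \eqref{eq:second} and the inequalities of Paley--Zygmund and Markov, the following hold together with probability at least $c/N$. First, $Z\ge Q_0/3$. Second, two independent samples from $\mathbf 1_{\mc Z}Q\,d\nu/Z$ have $|q|\ge1/2$ with probability at most $9e^{-d/2}$. Sampling $\lfloor e^{d/5}\rfloor$ times then produces that many points of $\mc Z$, supported on members of $\mc F$, with mutual distances at least $1$.

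The row $g$ is independent of these points. Sudakov's minoration states that the expected maximum of $g\cdot x$ over $p$ points at mutual distance at least $1$ is at least $c\sqrt{\log p}$~\cite{LT}. With Gaussian concentration, it shows that one of our points has $g\cdot x\ge c\sqrt d$, with conditional probability at least $1/2$. The vector $\tilde x=\sqrt N\|y\|\,x/(g\cdot x)$ then satisfies
\[
\|\tilde x\|\le C\sqrt{N/\delta},\qquad\|y-A\tilde x\|\le Cr\sqrt{M/\delta}+o(\sqrt N)\le\sqrt{M\epsilon},
\]
when $c_1$ is small.

\emph{Step 4: many good supports, with high probability.} Let $\varrho(S)$ be the minimum of $\|y-Ax\|$ over $x$ supported on $S$ with $\|x\|\le C\sqrt{N/\delta}$. By Step 3, $\mc F$ contains a support with $\varrho(S)\le\sqrt{M\epsilon}$ with probability at least $c/N$. If such supports form a fraction less than $1/(N^2|\mc F|)$ of all supports, $\mc F$ contains one with conditional probability at most $N^{-2}$.

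Let $k_*=\lceil\binom NK/(N^2|\mc F|)\rceil$. The $k_*$th smallest value of $\varrho$ is thus at most $\sqrt{M\epsilon}$ with probability at least $c/(2N)$. This order statistic is a Lipschitz function of $(\sqrt NA,\xi/\sigma)$, with a constant independent of $N$. By Gaussian concentration it is at most $\sqrt{2M\epsilon}$ w.h.p. Hence $\mc N(\epsilon)\ge k_*\ge e^{N(H_2(\rho)-h)-o(N)}$, which proves Theorem~\ref{thm:entropy}. \qed

\section{Analysis of simulated annealing}\label{app:SA}
Here the constants in $O(\cdot)$ depend on $\alpha$, $\sigma$ and $\lambda$, but not on $\Gamma$. Put
\[
u=\delta^\Gamma,\qquad u'=u^{1/(2\lambda)},\qquad R=\lceil4\lambda^2\rceil,\qquad n=Rd,\qquad\mc C=\binom NK .
\]
Given $\Gamma$, we take $\delta_0$ so small that $n\le K$ and the lower bound of Theorem~\ref{thm:entropy} applies at $u/\lambda$ and $u'/\lambda$.

\emph{Step 1: an adiabatic run does not concentrate.} Given the instance, let $p_t(S)$ be the probability that $S_t=S$ and the run is $\lambda$-adiabatic up to time $t$. We claim that
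\[
p_t(S)\le\mc C^{-1}e^{W_t-M\mu_t\ey(S)},\qquad W_t=\lambda M\sum_{k\le t}(\mu_k-\mu_{k-1})\,\epsilon_{\rm eq}(\mu_k).
\]
This holds at $t=0$. The adiabatic condition preserves it when $\mu$ is raised. The Metropolis step preserves it because $e^{-M\mu_t\ey}$ is invariant.

Let $Z(\mu)=\sum_Se^{-M\mu\ey(S)}$. The function $M\epsilon_{\rm eq}=-(\log Z)'$ is nonincreasing, so $W_t\le\lambda\log(\mc C/Z(\mu_t))$. Moreover $Z(\mu)\ge\mc N(v/\lambda)e^{-M\mu v/\lambda}$ for any $v>0$. By Theorem~\ref{thm:entropy}, w.h.p.\ we have for all $t$ and for $v\in\{u,u'\}$
\begin{equation}\label{eq:density}
p_t(S)\le\mc C^{-1}\Bigl(\frac{\mc C}{\mc N(v/\lambda)}\Bigr)^\lambda\le\mc C^{-1}v^{-\lambda d/2}e^{O(dL)}\qquad\text{whenever }\ey(S)\ge v .
\end{equation}

\emph{Step 2: chains of good supports are rare.} Fix supports $S^1,\dots,S^R$, each having at least $n$ elements outside the union of its predecessors. We show that
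\begin{equation}\label{eq:chain}
\Prob\bigl(\ey(S^j)\le u'\text{ for all }j\bigr)\le u'^{\,Rd/2}e^{O(dL)} .
\end{equation}
Let $E_j$ be the $d$-dimensional orthogonal complement of the columns in $S^j$, and let $U_j$ be an orthonormal basis of it. Let $\Pi_j$ be the projection on $E_1+\dots+E_{j-1}$. Given $A$ and the earlier residuals, $U_j^\top y$ is Gaussian with covariance $\sigma^2U_j^\top(I-\Pi_j)U_j$. As in \eqref{eq:ball}, the probability in \eqref{eq:chain} is at most
\[
u'^{\,Rd/2}e^{O(dL)}\;\E\prod_j\det\bigl(U_j^\top(I-\Pi_j)U_j\bigr)^{-1/2}.
\]

Condition on all the columns in $S^1\cup\dots\cup S^j$ except $n$ new ones of $S^j$. Then $E_j$ is a uniformly random $d$-dimensional subspace of a fixed space of dimension $n+d$. That space contains a subspace of dimension $2d$ orthogonal to $E_1,\dots,E_{j-1}$. Its projection $P$ satisfies $P\le I-\Pi_j$. The determinant of $U_j^\top PU_j$ has Wilks' distribution~\cite{Muir}, that is, it is a product of independent variables
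\[
{\rm Beta}\Bigl(\frac{2d-i+1}2,\frac{n-d}2\Bigr),\qquad i=1,\dots,d .
\]
Each has inverse moment at most $(n+d)/(d-1)=O(1)$. The conditional mean of the $j$th factor is thus $e^{O(d)}$. Integrating from $j=R$ downwards proves \eqref{eq:chain}.

Let $\mc A$ be the set of supports within $Rn$ exchanges of a support with $\ey\le u$. Let $\mc B$ be the set of supports $S^1$ that begin a chain as above, in which all errors are at most $u'$ and all members are within $2Rn$ exchanges of $S^1$. A ball of $O(d)$ exchanges contains $e^{O(dL)}$ supports. By \eqref{eq:ball}, \eqref{eq:chain} and Markov's inequality, w.h.p.
\begin{equation}\label{eq:sets}
|\mc A|/\mc C\le u^{d/2}e^{O(dL)},\qquad|\mc B|/\mc C\le u'^{\,Rd/2}e^{O(dL)}\le u^{\lambda d}e^{O(dL)} .
\end{equation}

\emph{Step 3: reading the run backwards.} Suppose that the run first reaches $\ey\le u$ at a support $S^0$, at a time $t\le e^d$, and is $\lambda$-adiabatic until then. Go back in time from there. For $j=1,\dots,R$, let $S^j$ be the next support met that has exactly $n$ elements outside $S^0\cup\dots\cup S^{j-1}$. This count changes by at most one per trial, and each $S^j$ is within $Rn$ exchanges of $S^0$. One of three cases occurs.
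\begin{enumerate}
\item Time $0$ is reached before $S^R$ is found. Then the initial support, which is uniform, lies in $\mc A$.
\item Some $S^j$ has $\ey(S^j)>u'$. Then the adiabatic run has visited $\mc A\cap\{\ey>u'\}$.
\item All of $S^1,\dots,S^R$ have errors in $(u,u']$. Then the adiabatic run has visited $\mc B\cap\{\ey>u\}$.
\end{enumerate}
By \eqref{eq:density}, \eqref{eq:sets} and a union bound over time, the total probability given the instance is at most
\[
e^{O(dL)}\bigl(u^{d/2}+u^{d/2}u'^{\,-\lambda d/2}+u^{\lambda d/2}\bigr)\le\delta^{\Gamma d/4}e^{O(dL)} .
\]
For small $\delta$ we have $L\le2\log(1/\delta)$. The bound therefore tends to zero once $\Gamma$ is large enough in terms of $\alpha$, $\sigma$ and $\lambda$. This proves Theorem~\ref{thm:SA}. \qed

\end{document}
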